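# Singular sets of stationary $p$-harmonic maps in dimension $p+1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For integer $p$, partial regularity theory shows that the singular set of a stationary $p$-harmonic map has vanishing Hausdorff measure in codimension $p$. We decide whether this can be improved, for every integer $p\ge 3$, in the lowest dimension where singularities occur. When $p=3$ it cannot: every compact null subset of a line in $\mathbb R^4$ is the singular set of a stationary map into a closed manifold. When $p\ge4$, the singular set of a stationary map from a domain in $\mathbb R^{p+1}$ into a sphere is countable. The same holds for any closed target once small energy regularity is known.

## I. Introduction

Stationary points of a geometric energy are harder to control than minimizers, because a sequence of them can lose energy along a set of lower dimension. Consider the energy $\int|\nabla u|^p$ of maps from a domain in $\mathbb R^n$ to a closed Riemannian manifold $N$, with $p$ an integer.

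A minimizer is regular outside a set of dimension at most $n-p-1$ [HL], [Lu]. For stationary maps the known conclusion is $\mathcal H^{n-p}(\operatorname{Sing}u)=0$. This is due to Evans [E] and Bethuel [B] for $p=2$. For general $p$ it is known when $N$ is a sphere or a compact homogeneous space [Ta], [TW].

The problem considered here is whether the gap of one dimension between these statements is real. The answer depends on $p$.

**Theorem.** *Let $p\ge3$ be an integer and let $B$ be the open unit ball of Euclidean $\mathbb R^{p+1}$.*

*(a) Let $p=3$, and let $\Lambda\subset B$ be any compact subset of a diameter with $\mathcal H^1(\Lambda)=0$. There are a smooth metric on $N=S^3\times T^4$ and a stationary $3$-harmonic map $u:B\to N$, satisfying the density condition (2.3) below, with $\operatorname{Sing}u=\Lambda$.*

*(b) Let $p\ge4$, and let $N$ be any closed manifold. Every stationary $p$-harmonic map $u:B\to N$ satisfying (2.3) has at most countably many singular points. In particular, this holds with no further hypothesis when $N$ is a round sphere or a compact homogeneous space.*

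Taking $\Lambda$ of dimension one and adding dummy variables gives, for every $n\ge4$, a stationary $3$-harmonic map whose singular set has dimension $n-3$. We do not prove an analogue of (b) for $n>p+1$, and we do not treat $p=2$.

The closest earlier results are those of Lin [Li] for $p=2$ and of Naber, Valtorta and Veronelli [NVV] for general $p$. They lower the dimension bound when energy cannot be lost, as happens when $N$ contains no nonconstant $p$-harmonic $p$-sphere. Part (b) allows such spheres, for instance $N=S^p$. To our knowledge, neither an improvement in their presence nor an example of codimension $p$ was known for any integer $p\ge3$.

Both parts concern *strings*, which are families of bubbles of size $a(z)$ along a line. Heuristically, the Pohozaev identity says that $(a^2)''$ is nonnegative up to the energy of the neck joining the bubble to its surroundings. That energy has order $a^{p/2}$. For $p=3$ it is large enough to let $a$ vanish to infinite order. For $p\ge4$ and nearly constant surroundings it is negligible, so $a^2$ is convex and cannot vanish at two nearby points.

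Several techniques are borrowed. Absorbing an infinitely small error into a smooth metric is used by Simon [Si] for minimal hypersurfaces, and the freedom of non-analytic targets by White [W]. The neck in §III resembles Lawlor's [La]. Testing with $u$ minus its spherical mean, together with the Pohozaev identity, goes back to Sacks and Uhlenbeck [SU]. The summation in Lemma (2.5) is that of Duzaar and Mingione [DM].

In §II we fix definitions and quote the regularity theory we need. Part (a) is proved in §III by gluing. In §IV, which is independent of §III, we establish the convexity and deduce part (b).

## II. Stationary maps: definitions and basic estimates

Write points of $\mathbb R^{p}\times\mathbb R$ as $X=(x,z)$, with $r=|x|$, and call $\{x=0\}$ the axis. Embed $N$ isometrically in a Euclidean space, and put $e=|\nabla u|^p$ and $w=|\nabla u|^{p-2}$.

A map $u\in W^{1,p}$ is weakly $p$-harmonic if $\operatorname{div}(w\nabla u)$ is normal to $N$. Then
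$$|\operatorname{div}(w\nabla u)|\le Ce. \tag{2.1}$$
It is *stationary* if also, for all compactly supported Lipschitz vector fields $\xi$,
$$\int T_{ij}\,\partial_i\xi^j=0,\qquad T_{ij}=e\,\delta_{ij}-p\,w\,\partial_iu\cdot\partial_ju. \tag{2.2}$$
A point is regular if $u$ is $C^1$ near it, and singular otherwise.

The ratio $\Theta(Y,s)=s^{-1}\int_{B_s(Y)}e$ obeys the monotonicity formula
$$\Theta(Y,s)-\Theta(Y,s')=p\int_{B_s(Y)\setminus B_{s'}(Y)}|X-Y|^{-3}\,w\,|(X-Y)\cdot\nabla u|^2 .$$
So it has a limit $\Theta(Y)$ as $s\to0$. The density condition in the Theorem is
$$\Theta(Y)\ge\epsilon_0>0\quad\text{for all }Y\in\operatorname{Sing}u. \tag{2.3}$$
For spheres and compact homogeneous spaces, it is the small energy regularity theorem of [Ta], [TW].

Suppose $\Theta(Y,2s)$ is small, and that either (2.3) holds or $u$ is $C^1$ on $B_{2s}(Y)$. The gradient estimate of [DF] and the $C^{1,\alpha}$ estimate of [To] give
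$$s\sup_{B_s(Y)}|\nabla u|+s^{1+\alpha}[\nabla u]_{\alpha,B_s(Y)}\le C\,\Theta(Y,2s)^{1/p}. \tag{2.4}$$

We also use the flat system $\operatorname{div}\mathcal A(\nabla h)=0$, where $\mathcal A(\xi)=|\xi|^{p-2}\xi$. Put $\mathcal V(\xi)=|\xi|^{(p-2)/2}\xi$. The *replacement* of a vector-valued function $v$ on a ball is the solution $h$ with the same boundary values. It takes values in their convex hull, and
$$\int|\nabla(v-h)|^p\le C\int|\mathcal V(\nabla v)-\mathcal V(\nabla h)|^2\le C\int\mathcal A(\nabla v)\cdot\nabla(v-h).$$

**(2.5) Lemma.** *Let $v\in W^{1,p}(B_{t_0})$, in any dimension, with replacement $h_t$ on $B_t$. Let $g(t)$ and $D(t)$ be the averages over $B_t$ of $|\nabla v|^p$ and $|\mathcal V(\nabla v)-\mathcal V(\nabla h_t)|^2$. Then for $\tau\le t_0$,*
$$g(\tau)^{1/2}\le Cg(t_0)^{1/2}+C\sum_{t=2^{-i}t_0\ge\tau}D(t)^{1/2}.$$

*Proof.* For a solution $h$, the $L^2$ mean oscillation of $\mathcal V(\nabla h)$ on $B_{\eta t}$ is at most $C\eta^\alpha$ times that on $B_t$ [U], [GM]. So the mean oscillation $\Phi$ of $\mathcal V(\nabla v)$ satisfies $\Phi(\eta t)\le\frac12\Phi(t)+CD(t)^{1/2}$ for a fixed dyadic $\eta$. Sum this inequality, and note that consecutive means of $\mathcal V(\nabla v)$ differ by at most $C\Phi$. ∎

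## III. The gluing construction

In this section $p=3$, so $w=|\nabla u|$. We glue a bubble to a linear map through a neck, correct the result to infinite order, and absorb what remains into the target metric.

Let $\Sigma$ be $S^3$ with a metric $df^2+S(f)^2g_{S^2}$, $0\le f\le f_*$. Here $S(f)=f$ for $f\le1$, and $S(f)=f_*-f$ near $f_*$. In the flat ball about $f=0$ we allow negative $f$.

A profile $U=(f,h,t)(r,z)$ defines an equivariant map
$$u(r\theta,z)=\big((f,\theta),\,h\theta,\,t\big)\in\Sigma\times\mathbb R^3\times\mathbb R .$$
For this map $w^2=|U_r|^2+|U_z|^2+2r^{-2}(S(f)^2+h^2)$. It is $3$-harmonic when
$$\tau(U)=\frac{(r^2wU_r)_r+(r^2wU_z)_z}{r^2w}-\frac2{r^2}\big(SS'(f),h,0\big) \tag{3.1}$$
vanishes. Near the axis, all estimates refer to the Cartesian components $((f_*-f)\theta,h\theta,t)$.

### The bubble and the neck

Let $F_0$ solve $sF_0'=-S(F_0)$, with $F_0=1/s$ for $s\ge1$. It defines a conformal, hence $3$-harmonic, map $\mathbb R^3\to\Sigma$, whose gradient has norm $w_*=\sqrt3S(F_0)/s$.

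Let $H_0$ solve $(s^2w_*H_0')'=2w_*H_0$ and be a positive multiple of $s$ near $0$. The equation keeps $H_0$ and $H_0'$ positive. For $s\ge1$ it reads $H_0''=2H_0/s^2$, so we may normalize $H_0=s^2+\beta/s$ there.

In the flat part of the target, and for constant $b$, the profile $(b\Gamma(r/b),z)$ solves (3.1) if $\Gamma(\rho)\in\mathbb R^2$ satisfies
$$(\rho^2W\Gamma')'=2W\Gamma,\qquad W^2=1+|\Gamma'|^2+2|\Gamma|^2/\rho^2 .$$

**(3.2) Lemma.** *This equation has a solution $\Gamma=(F,H)$ on $(0,\infty)$ with*
$$\Gamma=(\rho^{-1},\rho^2)+O(\rho^3)\ \ (\rho\to0),\qquad \Gamma=\rho\Gamma_\infty+O(\rho^{-2})\ \ (\rho\to\infty),$$
*and with $H'$ comparable to $\rho/(1+\rho)$. The expansions may be differentiated. The linearized equation has indicial exponents $-1,2$ at zero and $1,-2$ at infinity.*

*Proof.* Let a dot denote $\rho\,d/d\rho$, and set $P=\Gamma/\rho$, $Q=\Gamma'$, $V=Q-P$. The equation is equivalent to
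$$\dot P=V,\qquad \dot V=-3V+\nu Q,\qquad \nu=\frac{2|V|^2}{W^2+|Q|^2},$$
and it implies $\dot W=-\nu W$. For $Y=\rho\Gamma$ it becomes
$$\ddot Y-3\dot Y=\frac{2(\rho^4+|\dot Y|^2)(Y-\dot Y)}{\rho^4+2|\dot Y-Y|^2+2|Y|^2}.$$
Near $Y=(1,\rho^3)$ the right side is $O(\rho^4)$, with Lipschitz constant $O(\rho^3)$. Integration from $0$ and the contraction principle give a solution $Y=(1,\rho^3)+O(\rho^4)$.

Since $W\ge1$ decreases, the solution continues for all $\rho$, and $\int_1^\infty|V|^2d\rho/\rho<\infty$. As $\dot V$ is bounded for $\rho\ge1$, we get $V\to0$, and then $V=O(\rho^{-3})$.

The second components of $P$ and $V$ start positive, and the system keeps them positive. Thus $H'>0$ and $H/\rho$ increases, which gives the bounds on $H'$. The exponents are read off from the two displayed systems. ∎

### Approximate solutions

Fix $r_0<1$ with $r_0|\Gamma_\infty|<1/2$. Let $r_1\ll r_0$ be a small absolute constant. By scaling we may work in $B_{r_1}$, with $\Lambda$ in the axis. Put $J=(-r_1,r_1)\setminus\Lambda$.

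Let $d(z)$ be a regularized distance to $\mathbb R\setminus J$. It is smooth on $J$, comparable to the distance, and satisfies $|d^{(k)}|\le C_kd^{1-k}$. On $\{r\le r_0\}\times J$ set
$$a=\exp(-1/d),\quad b=\sqrt a,\quad \ell=\sqrt{r^2+a^2},\quad\varrho=\sqrt{r^2+b^2},\quad \omega=\ell^2(\ell/a)^{1/4}\,b/\varrho .$$

For the rest of this section, $\Phi=O(\chi)$ means that
$$|(\ell\partial_x)^i\partial_z^k\Phi|\le C_{ik}\,d^{-n_{ik}}\chi\quad\text{for all }i,k,$$
with constants independent of $\Lambda$ and $r_1$. A positive power of $a$ absorbs any power of $1/d$.

Call $\Phi$ *negligible* if each of its derivatives is bounded by $C_m(d\varrho)^m$ for every $m$. Since $\ell\ge\varrho^2/2$, this holds if $\Phi=O(b^{1/2}\varrho^m)$ for all $m$.

Define $U_0$ by $t=z$ and
$$(f,h)=\big(F_0(r/a),\,b^3H_0(r/a)\big)\ \ (r\le2a),\qquad (f,h)=R_{\beta b^3}\,b\,\Gamma(r/b)\ \ (r\ge3a),$$
where $R_\vartheta$ is rotation through the angle $\vartheta$. On $2a\le r\le3a$, both expressions equal
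$$(a/r,\ r^2/b+\beta b^3a/r)+O(a^2).$$
We join them there by a cutoff in $r/a$. Writing $\asymp$ for comparability with absolute constants, we have
$$w\asymp1+a/\ell^2,\qquad h_r\asymp\ell/\varrho,\qquad \partial_zU_0-(0,0,1)=O(a/\ell). \tag{3.3}$$

With $a$ frozen, $U_0$ is an exact solution for $r\ge3a$. For $r\le 3a$ it is a solution up to $O(a^2)$ in the variable $x/a$. The dependence of $a$ on $z$ adds to (3.1) terms of size $O(a/\ell)$ and the term $w_z/w=O(a/\varrho^2)$. Hence
$$\tau(U_0)=O(b/\varrho)=O(\ell^{-2}\omega). \tag{3.4}$$

### Correction to infinite order

Let $LV$ be the linearization of $\tau$ at $U_0$, with the terms containing $z$-derivatives of $V$ deleted. For each $z$, it is an ordinary differential operator in $r$.

**(3.5) Lemma.** *If $m\ge0$ and $\Phi=O(\ell^{-2}\omega\varrho^{m/2})$, then $LV=\Phi$ has a solution $V=O(\omega\varrho^{m/2})$.*

*Proof.* For small $c$, the bubble is linear on $|x|\le ca$. In the variable $x/a$, the operator $a^2L$ is there a small perturbation of a strongly elliptic system with constant coefficients. Solve the Dirichlet problem on this ball. The solution is equivariant by uniqueness, and Schauder estimates give the required bounds.

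Continue the solution outward as a first order system for $(V,rV_r)$ in the variable $\log r$. The coefficients are bounded, and derivatives of $a$ contribute only $O(b)$ to them. For $C_1$ large and $r_1$ small, the system is as close as we wish to one with constant coefficients in each of two ranges:

- On $C_1a\le r\le b/C_1$, the exponents are $-1,2$ for $(f,h)$ and $0,1$ for $t$.
- On $r\ge C_1b$, they are $1,-2$ and $0,-1$.

So the propagator from $r'$ to $r\ge r'$ is bounded by $C(r/r')^{17/8}$ below $b$, and by $C(r/r')^{9/8}$ above $b$. In these ranges $\omega$ grows like $r^{9/4}$ and $r^{5/4}$, and $\varrho$ is increasing. Variation of parameters now bounds $V$. Its derivatives are bounded inductively, by differentiating the equation written in the variable $r/a$. ∎

**(3.6) Proposition.** *There is a profile $U=U_0+O(\omega)$ such that $\tau(U)$ is negligible and*
$$|U-U_0|+|\partial_z(U-U_0)|+(\varrho/\ell)\,|\partial_x(U-U_0)|\le Cb^{1/2}. \tag{3.7}$$

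*Proof.* Near a given point, rescale the domain by $\ell$ and the target by $\ell w\asymp\ell+a/\ell$. Then $\tau$ is a smooth function of the $2$-jet, with uniform bounds. In these units a perturbation $O(\omega)$ has size $O(\omega/\ell w)=O(b^{1/2})$, and each $z$-derivative carries a factor $\ell$. Both $b^{1/2}$ and $\ell$ are at most $C\varrho^{1/2}$.

Suppose that $U_m=U_0+O(\omega)$, that $V=O(\omega\varrho^{m/2})$, and that $U_m$ and $U_m+V$ satisfy (3.7). It follows that
$$\tau(U_m+V)-\tau(U_m)-LV=O(\ell^{-2}\omega\varrho^{(m+1)/2}).$$

Starting from (3.4), assume $\tau(U_m)=O(\ell^{-2}\omega\varrho^{m/2})$, and solve $LV_m=-\tau(U_m)$. Put $U_{m+1}=U_m+\chi_mV_m$, where $\chi_m$ cuts off to $\varrho\le c_md^{n_m}$. On the support of $1-\chi_m$, powers of $1/\varrho$ are bounded by powers of $1/d$. So $(1-\chi_m)V_m=O(\omega\varrho^k)$ for all $k$, and the induction continues.

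Choose $n_m$ large and then $c_m$ small. We can thus arrange that all derivatives $(\ell\partial_x)^i\partial_z^k$ of $\chi_mV_m$ of order at most $m+2$ are bounded by $2^{-m}\omega\varrho^{m/2-1/4}$, with no power of $d$.

The series then converges with all derivatives, and its sum $U$ has $\tau(U)=O(\ell^{-2}\omega\varrho^m)$ for every $m$. This is negligible because $\ell^{-2}\omega\le Cb^{1/2}/\varrho$. Finally, $\omega\varrho^{-1/4}\le b^{1/2}\ell^2/\varrho$, which gives (3.7). ∎

### Proof of part (a)

Write the map defined by $U$ as $u=(q,\Xi)$, with $q\in\Sigma$ and $\Xi=(h\theta,t)\in\mathbb R^4$.

By (3.3) and (3.7), for each $r$ the function $z\mapsto t$ is an increasing bijection of each component of $J$. Moreover $h_rt_z-h_zt_r\asymp\ell/\varrho$, so $h$ increases along the level curves of $t$. Thus $\Xi$ is a diffeomorphism onto a region containing $B^3_{c_0}\times J$, for an absolute $c_0>0$. Derivatives of $u$ and of $\Xi^{-1}$ are bounded by powers of $1/(d\varrho)$. Negligible quantities therefore remain negligible when transported by $\Xi$.

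*The tangential equations.* We have $(\operatorname{div}T)_j=-3\operatorname{div}(w\nabla u)\cdot\partial_ju$. This is negligible, and by equivariance it has the form $(\alpha x,\gamma)$, with $\alpha,\gamma$ negligible and radial in $x$. Put
$$k=-\int_0^1s^2\gamma(sx,z)\,ds,\qquad m=-r^2\int_0^1s\,(\alpha+k_z)(sx,z)\,ds .$$
Add $m\delta_{ij}$ to $T_{ij}$ for $i,j\le3$, and add $kx_i$ to $T_{iz}$ and $T_{zi}$. The resulting tensor $T'$ is divergence free, and $T'-T$ is negligible.

The stress tensor determines the pulled-back metric through
$$\mathbf g(T)=\frac{(\operatorname{tr}T)I-T}{3(\operatorname{tr}T)^{1/3}},$$
and here $\operatorname{tr}T=w^3\ge1/2$. Define $G=g_{\mathbb R^4}+\Xi_*(\mathbf g(T')-\mathbf g(T))$. This is a metric when $r_1$ is small. For the target metric $g_\Sigma+G$, the stress tensor of $u$ is $T'$.

*The remaining equations.* Let $w'$ be the norm of $\nabla u$ in this metric. The $\Sigma$-component $v$ of the covariant divergence of $w'\nabla u$ is negligible. Embed $\Sigma$ smoothly in $\mathbb R^4$ and set
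$$\psi(q',Y)=\big\langle q'-q(\Xi^{-1}Y),\,A(Y)\big\rangle .$$
Choose the negligible vector $A$ so that $\frac12w'|\nabla\Xi|_G^2\,\nabla^\Sigma\psi=v$ along $u$.

For the metric $g_\Sigma+\exp(\psi)\,G$, this identity is the Euler–Lagrange equation for $q$. Since $\psi\circ u=0$, the stress tensor is still $T'$. So the covariant divergence of $w'\nabla u$ is orthogonal both to $T\Sigma$ and to the image of $du$. These span the tangent space, and $u$ is $3$-harmonic over $J$.

*Closing up.* The tensors $\psi$ and $G-g_{\mathbb R^4}$ extend smoothly by zero to $t\notin J$. Cut them off outside $B^3_{c_0/2}\times\mathbb R$, and place their support in a flat torus. For small $r_1$ this does not affect the image of $B_{r_1}$. We obtain a smooth metric on $S^3\times T^4$.

Away from the axis, $U$ agrees with the linear profile $(r\Gamma_\infty,z)$ to infinite order as $d\to0$. So $u$ is smooth and $3$-harmonic on $B_{r_1}\setminus\Lambda$.

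*The equations across $\Lambda$.* By (3.3) and (3.7), the slices $z=\text{const}$ have bounded energy, so $u\in W^{1,3}$. Cover $\Lambda$ by balls whose radii have small sum. This gives cutoff functions with small gradient in $L^3$, and shows that $u$ is weakly $3$-harmonic.

For a smooth test field $\xi$, put $\mathcal M(z)=\int T'_{zj}\xi^j\,dx$. On $J$ we have $\mathcal M'=\int T'_{ij}\partial_i\xi^jdx$, which is bounded.

As $d\to0$, the slice energy measure converges to that of the linear map plus $E_*\delta_0$, where $E_*$ is the energy of the bubble. The other terms of $T'_{zj}$ do not concentrate, since (3.3) and (3.7) give $\int_{r<s}w^2|u_z|\,dx\le Cs^3+o(1)$. So at the endpoints of each component of $J$, $\mathcal M$ tends to the value of the smooth function
$$\mathcal M_0(z)=E_*\,\xi^z(0,z)+\int T^{\rm lin}_{zj}\xi^j\,dx .$$
Because $\Lambda$ has measure zero,
$$\int T'_{ij}\partial_i\xi^j=\int_J\mathcal M'=\int_J\mathcal M_0'=\int_{-r_1}^{r_1}\mathcal M_0'=0 .$$
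Thus $u$ is stationary.

Finally, every slice over $J$ has energy at least $c>0$ in $r\le a(z)$. Hence $\Theta\ge c$ at every point of $\Lambda$. These points are singular, and (2.3) holds. ∎

## IV. Thin strings and countability of the singular set

From now on $p\ge4$. Put $Z=w|u_z|^2$, and let $A$ be the part of $e=w|\nabla u|^2$ coming from derivatives tangent to the spheres $r,z=\text{const}$. Then
$$\sum_{i\le p}T_{ii}=pZ,\quad T_{rr}=(1-p)e+p(A+Z),\quad T_{rz}=-pw\,u_r\cdot u_z,\quad T_{zz}=e-pZ .$$
Fix an energy bound $\Theta_0$. The small constant $\delta>0$ will depend only on $p$, $N$ and $\Theta_0$.

**(4.1) Definition.** *An $\epsilon$-string is a stationary map on $\{r<2,\ |z|<2\}$ that has energy at most $\Theta_0s$ in every ball of radius $s$, and that is $C^1$ with $r|\nabla u|\le\delta$ on $\{r\ge\epsilon/4\}$.*

Nothing further is assumed inside the core $r<\epsilon/4$.

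**(4.2) Proposition.** *(i) Every $\epsilon$-string satisfies, for $\epsilon\le t\le1/100$,*
$$E^\circ(t):=\int_{t/2<r<4t,\ |z|<3/2}e\ \le\ C\big((\epsilon/t)^3+t^3\big).$$

*(ii) Let $u_j$ be $\epsilon_j$-strings with $\epsilon_j\to0$, whose energy tends to zero on compact sets off the axis. Then for large $j$,*
$$\int_{r<\sqrt{\epsilon_j},\ |z|<1/2}Z\le C\epsilon_j^2 .$$
*The functions*
$$I_j(z)=\epsilon_j^{-2}\int_{r<\sqrt{\epsilon_j}}r^2e\,dx$$
*are bounded in $L^1(-\frac12,\frac12)$, and each of their weak limits is convex.*

The proof alternates between two estimates. The first uses stationarity to control $Z$. The second uses the equation to find the rate at which energy decays along the neck.

We localize with $\varphi=(1-z^2)_+^k$, for a large fixed $k$. It satisfies
$$\varphi'^2\le C\varphi,\qquad\varphi(z')\le C\varphi(z)+C|z-z'|^k. \tag{4.3}$$
For radii in $[\epsilon,1/100]$, define
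$$E(\sigma,\rho)=\int_{\sigma/2<r<4\rho}\varphi e,\quad E(s)=E(s,s),\quad K(s)=\int_{r<4s}\varphi Z,\quad M(\rho)=\int_{r<2\rho,\ |z|<1}r^2e .$$
All sums over radii are dyadic.

### A three-annulus inequality

**(4.4) Lemma.** *There is $\kappa>0$ such that, for small $\delta$ and $\sigma\le s\le\rho$,*
$$E(s)+K(s)\le C\big(\mathcal B+M(\rho)\big),\qquad \mathcal B=(\sigma/s)^\kappa E(\sigma)+(s/\rho)^\kappa E(\rho). \tag{4.5}$$

*Proof.* Let $m=\min\{(r/s)^\kappa,(s/r)^\kappa\}$. Let $\zeta_1$ rise from $0$ to $1$ on $[\sigma/2,\sigma]$, and let $\zeta_2$ fall from $1$ to $0$ on $[\rho,2\rho]$. Set
$$\mu=\zeta_1\zeta_2m,\qquad\psi(r)=\zeta_2(r)\int_r^\infty\zeta_1m\,\frac{dr'}{r'} .$$
Then $\mu\le\kappa\psi$. Also $r\psi'=-\mu$, apart from a term of size $C_\kappa(s/\rho)^\kappa$ on $[\rho,2\rho]$.

Taking $\xi=\varphi\psi\,(x,0)$ in (2.2) gives
$$\int\varphi\big[p(\psi-\mu)Z+(p-1)\mu e-p\mu A\big]\le p\int\varphi'\psi\,r\,w\,u_r\cdot u_z+C_\kappa\mathcal B .$$

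To bound $A$, let $\bar u(r,z)$ be the spherical mean of $u$. On each sphere, Jensen's inequality gives $\int|\nabla\bar u|^p\le\int(e-A)$. Young's inequality then gives
$$\int w\nabla u\cdot\nabla(u-\bar u)\ge\frac1p\int A .$$
Test (2.1) with $\varphi\mu(u-\bar u)$. Use $|u-\bar u|\le C\delta$, the Poincaré inequality on spheres, and $|rm'|\le\kappa m$. We get
$$\int\varphi\mu A\le C(\delta+\kappa)\int\varphi\mu e+C\mathcal B+C\int|\varphi'|\mu re,$$
with $C$ independent of $\kappa$ and $\delta$. For small $\kappa$ and $\delta$ it follows that
$$\int\varphi(\psi Z+\mu e)\le p\int\varphi'\psi\,r\,w\,u_r\cdot u_z+C\mathcal B+C\int|\varphi'|\mu re. \tag{4.6}$$

By Cauchy–Schwarz and (4.3), the terms containing $\varphi'$ are at most half the left side plus $CM(\rho)$. This proves (4.5), since any part of $E(s)+K(s)$ not controlled by the left side is bounded by $C\mathcal B$. ∎

### Comparison with the flat system

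Let $\Omega(\sigma,\rho)$ be the largest oscillation of $u$ on a set $\{\sigma\le r\le2\rho,\ |z-z_0|\le2\rho\}$ with $|z_0|\le1$. Definition (4.1) gives $\Omega(\sigma,\rho)\le C\delta\log(2\rho/\sigma)$.

**(4.7) Lemma.** *For $s\le\tau\le t_0$,*
$$\big(\tau^{-p}E(s,\tau)\big)^{1/2}\le C\big(t_0^{-p}E(s,t_0)\big)^{1/2}+C\sum_{\tau\le t\le t_0}\big(t^{-p}P_+(t)\big)^{1/2}, \tag{4.8}$$
*where*
$$P_+(t)=\Omega(s,t)E(s,t)+\log(2t/s)\big(E(s)+t^kE^\circ(s)\big)+t^k .$$
*For $t_0\le\tau\le s\le\epsilon^{1/3}$,*
$$\big(\tau^{p}E(\tau,s)\big)^{1/2}\le C\big(t_0^{p}E(t_0,s)\big)^{1/2}+C\sum_{t_0\le t\le\tau}\big(t^{p}P_-(t)\big)^{1/2}, \tag{4.9}$$
*where, for a fixed $\theta\in(0,1)$,*
$$P_-(t)=\Omega(t,s)E(t,s)+\big(1+\log(s/t)\big)^C\big(E(s)+E(t,s)^{1-\theta}K(s)^\theta\big)+\epsilon^3 .$$

*Proof.* For (4.8) we fill in the core. Let $\chi$ rise from $0$ to $1$ on $[s,2s]$. Let $\hat u(z)$ be the mean of $u$ over $\{s<r<2s,\ |z'-z|<s\}$, and put $v=\hat u+\chi(u-\hat u)$.

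On a ball $B_t(0,z)$ with $t\ge8s$, let $h$ be the replacement of $v$, and set $\phi=v-h$. Let $e_*$ be the energy of $u$ in $\{s<r<2s,\ |z'-z|<2t\}$. By the Poincaré inequality, the energy of $v$ in $B_t\cap\{r<2s\}$ is at most $Ce_*$.

Integration along rays in $\mathbb R^p$ gives, with $p'=p/(p-1)$,
$$s^{-1}\|\phi\|_{L^p(s<r<2s)}\le C\big(\log(t/s)\big)^{1/p'}\|\nabla\phi\|_p .$$
Testing (2.1) with $\chi\phi$ therefore yields
$$\int\mathcal A(\nabla v)\cdot\nabla\phi\le C\big(e_*\log(t/s)\big)^{1/p'}\|\nabla\phi\|_p+C\,\Omega(s,t)\int_{B_t\cap\{r>s\}}e .$$
After absorbing $\|\nabla\phi\|_p^p$, we obtain
$$\int_{B_t}|\mathcal V(\nabla v)-\mathcal V(\nabla h)|^2\le Ce_*\log(t/s)+C\,\Omega(s,t)\int_{B_t\cap\{r>s\}}e .$$
Apply Lemma (2.5) between the radii $8\tau$ and $t_0$, and take norms in $L^2(\varphi\,dz)$. With (4.3), this gives (4.8). The case $8\tau>t_0$ is trivial.

For (4.9) we work on a slice $z=\text{const}$. Now let $\chi$ fall from $1$ to $0$ on $[s,2s]$, and use it to interpolate between $u(\cdot,z)$ and its mean on that shell. Call the result $v$.

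Inversion of $\mathbb R^p$ preserves the energy and takes $\{r>t\}$ to a ball of radius $1/t$. Let $h$ be the replacement of $v$ there, and set $\phi=v-h$.

Let $e_r$ and $k_r$ be $r^{-1}$ times the integrals of $e$ and $Z$ over $\{r/2<|x|<4r,\ |z'-z|<2r\}$. Since $|u_z|^p\le Z$, interpolation with (2.4) bounds $\sup|u_z|$. A second interpolation bounds the gradient of $u(\cdot,z')-u(\cdot,z)$. Together they give, for some $\theta\in(0,1)$,
$$r^p\big|\mathcal A(\nabla u(x,z'))-\mathcal A(\nabla_xu(x,z),0)\big|^{p'}\le Ce_r^{1-\theta}k_r^\theta$$
whenever $r\le|x|\le2r$ and $|z'-z|\le r$.

Test (2.1) with $\chi\phi(x)\,|x|^{-1}\eta((z'-z)/|x|)$, where $\eta\ge0$ is smooth, has integral one, and is supported in $(-\frac12,\frac12)$. Replace $\mathcal A(\nabla u)$ by its value on the slice, using the last inequality. The integral in $z'$ then removes the kernel. Estimating $\phi$ on each shell as before, we find
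$$\int_{r>t}|\mathcal V(\nabla v)-\mathcal V(\nabla h)|^2\le C\,\Omega(t,s)\sum_{t\le r\le s}e_r+C\big(1+\log(s/t)\big)^C\Big(e_s+\sum_{t\le r\le s}e_r^{1-\theta}k_r^\theta\Big).$$

Apply Lemma (2.5) in the inverted variable. Take norms in $L^2(\varphi\,dz)$, and use Hölder's inequality and $e\le C|\nabla_xu|^p+CZ$. For large $k$, the errors from (4.3) are at most $C\epsilon^3$. This gives (4.9). ∎

### Proof of Proposition (4.2)

*Part (i).* We may assume $\epsilon$ is small. Put $s_0=\sqrt\epsilon$ and $\mathcal X=E(s_0)+K(s_0)$. Suppose that $M(t)\le Ct^q$ for $t\ge s_0$, where $q\in\{2,3\}$. For $q=2$ this is trivially true. Let $1\ll L\ll L_1$.

For $t\ge L_1s_0$, apply (4.8) with $(s,\tau,t_0)=(t/L_1,t/L,t)$. By (4.5) on $[s_0,t]$,
$$E(s)\le CL_1^{-\kappa}E(t)+C(\mathcal X+t^q),\qquad E(s,t)\le CE(t)+C_{L_1}(\mathcal X+t^q).$$
Hence
$$E(t/L)\le C\big(L^{-p}+\delta\log L_1+L_1^{-\kappa}\log L_1\big)E(t)+C_{L_1}(\mathcal X+t^q).$$
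Choose $L$, then $L_1$, then $\delta$, so that the coefficient of $E(t)$ is at most $\frac12L^{-3}$. Iteration gives $E(t)\le C(t^q+\mathcal X)$ for $t\ge L_1s_0$.

For $t\le s_0/L_1$, apply (4.9) with $(t_0,\tau,s)=(t,Lt,L_1t)$, together with (4.5) on $[t,s_0]$. Since $K(s)\le\mathcal X$, Young's inequality handles the mixed term. Choosing the constants in the same order, we get
$$E(Lt)\le\tfrac12L^{-3}E(t)+C(\mathcal X+s_0^q).$$
So $E(t)\le C((\epsilon/t)^3+\mathcal X+s_0^q)$ in this range. By (4.5), the two bounds extend up to $s_0$ from either side.

Now (4.5) at the radii $s_0/\lambda$, $s_0$, $\lambda s_0$ gives $\mathcal X\le C\lambda^{-\kappa}\mathcal X+C_\lambda s_0^q$. Taking $\lambda$ large, we conclude that
$$E(t)\le C\big((\epsilon/t)^3+t^q+\epsilon^{q/2}\big).$$
Covering by translated and dilated cylinders gives the same bound for $E^\circ$. The case $q=2$ implies $M(t)\le Ct^4$ for $t\ge s_0$. We may therefore repeat the argument with $q=3$, which proves (i).

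*Two consequences.* First, summing (i) gives
$$M(t)\le C(\epsilon^2+t^5). \tag{4.10}$$
Second, for $|z|\le5/4$, (i) gives $e_r\le Cr^2$ when $r\ge\sqrt\epsilon$. For smaller $r$, dilate about $(0,z)$ so that $r^2/\epsilon$ becomes the unit of length. The same bound then gives $e_r\le C(\epsilon/r)^2$. By (2.4),
$$\Omega(\sigma,\rho)\le C(\epsilon/\sigma+\rho)^{2/p}. \tag{4.11}$$

*Part (ii).* Drop the index $j$. For a large fixed $\lambda$, put
$$\sigma=\sqrt\epsilon,\qquad s=\lambda\sigma,\qquad\rho=\lambda^2\sigma,\qquad \mathcal X=E(s)+K(s).$$
Constants $C$ do not depend on $\lambda$.

Let $Q_+=\sup_{\rho\le t\le t_0}t^{-p}E(s,t)$, for a small fixed $t_0$. By (i), $E^\circ(s)\log(1/\epsilon)\to0$. So (4.8) and (4.11) give
$$Q_+\le C\big(t_0^{-p}E(s,t_0)+t_0^{2/p}Q_++\rho^{-p}\mathcal X\log\lambda+t_0\big).$$
The second term is absorbed. The first tends to zero, by (i) and the hypothesis. Since $t_0$ is arbitrarily small,
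$$E(\rho)\le o(\rho^p)+C\mathcal X\log\lambda .$$

Let $Q_-=\sup_{t_0\le t\le\sigma}t^pE(t,s)$, where now $t_0$ is a large fixed multiple of $\epsilon$. By (4.11), $\sum_t\Omega(t,s)^{1/2}$ is small, so its contribution to (4.9) is absorbed. There remains
$$Q_-\le C\epsilon^p+C(\log\lambda)^C\big(\sigma^p\mathcal X+Q_-^{1-\theta}(\sigma^p\mathcal X)^\theta\big)+C\sigma^p\epsilon^3 .$$
By Young's inequality,
$$E(\sigma)\le C\big(\epsilon^{p/2}+\epsilon^3+(\log\lambda)^C\mathcal X\big).$$

Because $p\ge4$, we have $\epsilon^{p/2}\le\epsilon^2$ and $o(\rho^p)=o(\epsilon^2)$. Insert both bounds and (4.10) into (4.5). For large $\lambda$, and then large $j$,
$$\mathcal X\le C\epsilon^2,\qquad\mathcal B\le C\lambda^{-\kappa/2}\epsilon^2,\qquad E(\sigma,\rho)\le C_\lambda\epsilon^2. \tag{4.12}$$
This proves the bound on $Z$. The $L^1$ bound on $I_j$ follows from (4.10).

Let $0\le\phi\in C_c^\infty(-\frac12,\frac12)$. The derivation of (4.6) applies with $\phi$ in place of $\varphi$. Its last term is $O(\rho E(\sigma,\rho))=o(\epsilon^2)$, so
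$$p\int\phi'\psi\,r\,w\,u_r\cdot u_z\ge-C_\phi\lambda^{-\kappa/2}\epsilon^2-o(\epsilon^2).$$
On the other hand, (2.2) with $\xi=\frac12r^2\psi\phi'\,\partial_z$ says
$$\tfrac12\int\phi''r^2\psi\,(e-pZ)=p\int\phi'\big(r\psi+\tfrac12r^2\psi'\big)w\,u_r\cdot u_z .$$

By (4.12), the terms containing $\psi'$ or $Z$ are $o(\epsilon^2)$. So is the part of the left side where $r>\sigma/2$. For $r\le\sigma/2$, the function $\psi$ is a constant between $1/\kappa$ and $2/\kappa$. Therefore
$$\liminf_j\int\phi''I_j\,dz\ge-C_\phi\lambda^{-\kappa/2}.$$
Letting $\lambda\to\infty$ proves the convexity. ∎

### Proof of part (b)

Suppose that a compact subset of $B$ contains uncountably many singular points. For each $j$, there is $s>0$ such that infinitely many of them satisfy $\Theta(Y,s)-\Theta(Y)\le1/j$. Choose two of these at distance less than $s/j$, and rescale them to $(0,0)$ and $(0,1)$.

We obtain stationary maps $u_j$ with uniformly bounded energy ratios. At both points, $\Theta$ varies by at most $1/j$ over the radii $(0,j]$. We pass to subsequences without comment.

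*Step 1: concentration on the axis.* The monotonicity formula at the two points shows that $Z$ and $r^2w|u_r|^2$ tend to zero in $L^1_{\rm loc}$. Testing (2.2) with $\phi(z)\psi(r)(x,0)$, for decreasing cutoffs $\psi$, shows that the energy tends to zero locally off the axis.

Testing with $\phi(z)\psi(r)\partial_z$ then shows that the limiting energy measure is $\vartheta\,dz$ on the axis, with $\vartheta$ constant. The densities at both points tend to $2\vartheta$, so $\vartheta>0$ by (2.3).

*Step 2: choice of scale.* Put $d(z)=\min(z,1-z)$. Call a point with $0<r\le d(z)$ *bad* if it is singular or if $r|\nabla u_j|>\delta$ there.

Bad points exist for large $j$. Otherwise a fixed dilate of $u_j$ about $(0,\frac12)$ would be an $\epsilon$-string for every $\epsilon$. Proposition (4.2)(i) would bound its energy in $r<t$ by $Ct^3$, contradicting Step 1.

Choose a bad point $(x_j,z_j)$ at which $r/d^{1/4}$ is at least half its supremum over bad points. By symmetry assume $z_j\le\frac12$. Dilate by $l_j=1/z_j$, and put $\epsilon_j=|x_j|/z_j\le1$.

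From now on $d(z)=\min(z,l_j-z)$. There is a bad point with $r=\epsilon_j$ and $z=1$, and
$$r\le2\epsilon_j\,d(z)^{1/4}\quad\text{at every bad point}. \tag{4.13}$$
Consequently, a dilate of $u_j$ by $4/d(z)$ about $(0,z)$ is a $C\epsilon_jd(z)^{-3/4}$-string.

*Step 3: the energy still tends to zero off the axis.* If $l_j$ is bounded, this is Step 1. Suppose that $l_j\to\infty$.

The monotonicity formula at the origin gives $TX=eX+o(1)$ in $L^1_{\rm loc}$. Also $\operatorname{tr}T=e$. Testing with fields $\chi(|X|)\,g(X/|X|)\,X$ shows that the limiting energy measure has the form $d|X|\otimes\nu$, where $\nu$ is a measure of mass $2\vartheta$ on $S^p$. Testing with $\chi(|X|)\partial_z$ gives $\int z\,d\nu=0$. It is enough to show that $\nu$ has mass at least $\vartheta$ at the north pole, since the rest must then lie at the south pole.

For a standard cutoff $\chi$, let
$$\mathcal F(z)=\int\chi(r/z^{5/8})\,T_{zz}\,dx .$$
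By (2.2), $\mathcal F'$ involves only the energy where $r$ is comparable to $z^{5/8}$. Apply Proposition (4.2)(i) with $\epsilon=Cz^{-3/4}$ and $t$ comparable to $z^{-3/8}$. For large $z\le l_j/4$ it gives
$$\int_z^{2z}|\mathcal F'|\le Cz^{-5/8}\cdot z\cdot z^{-9/8}=Cz^{-3/4}.$$

By Step 1 and Proposition (4.2)(i), the average of $\mathcal F$ over $[l_j/8,l_j/4]$ tends to $\vartheta$. Hence $\mathcal F\ge\vartheta-CL^{-3/4}-o(1)$ on $[L,2L]$, for each large $L$. Now $T_{zz}\le e$, and the aperture $L^{-3/8}$ tends to zero as $L\to\infty$. So $\nu$ has mass at least $\vartheta$ at the north pole.

In either case, the bad point at $z=1$ and (2.4) force $\epsilon_j\to0$.

*Step 4: convexity.* Let $l=\lim l_j\in[2,\infty]$, and define $I_j$ as in Proposition (4.2). Apply that proposition to the strings of Step 2. By (i), changing the radius $\sqrt{\epsilon_j}$ by a fixed factor does not affect the limit of $I_j$. So $I_j$ converges weakly on $(0,l)$ to a convex function $I\ge0$.

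By (4.10) and (4.13), the average of $I$ over $|z'-z|<d(z)/8$ is at most $Cd(z)^{1/2}$. Thus $I$ tends to zero at each finite endpoint, and it grows sublinearly if $l=\infty$. A nonnegative convex function with these properties vanishes identically.

*Step 5: the limit is not zero.* By (2.4), the ball of radius $\epsilon_j/2$ about the bad point at $z=1$ contains energy at least $c\epsilon_j$. Let $0\le\chi\le1$ equal $1$ on $[\frac12,\frac32]$ and have support in $[\frac14,2]$. Put
$$\mathcal G(z)=\int\chi(r/\epsilon_j)\,T_{zz}\,dx .$$

Near $z=1$, Proposition (4.2)(ii) gives $\int_{r<2\epsilon_j}Z\le C\epsilon_j^2$. So the average of $\mathcal G$ over $|z-1|<\epsilon_j$ is at least $c/4$ for large $j$. By (2.2) and Cauchy–Schwarz,
$$|\mathcal G(z)-\mathcal G(z')|\le C\epsilon_j^{-1}\Big(\int Z\Big)^{1/2}\Big(\int e\Big)^{1/2}\le C\big(|z-z'|+\epsilon_j\big)^{1/2},$$
where the integrals are over $\{r<2\epsilon_j\}$ between $z$ and $z'$.

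Hence $\mathcal G\ge c/8$ on an interval about $1$ that does not depend on $j$. Since $I_j\ge\mathcal G/16$, this contradicts Step 4. ∎
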